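\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\K{{\mathbb K}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\ff{{\mathbf f}}
\newcommand\cT{{\mathcal T}}
\newcommand\fa{{\mathfrak a}}
\newcommand\vol{\operatorname{vol}}
\newcommand\MV{\operatorname{MV}}
\newcommand\face{\operatorname{face}}
\newcommand\init{\operatorname{in}}
\newcommand\conv{\operatorname{conv}}
\newcommand\ord{\operatorname{ord}}
\def\<{\langle}
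\def\>{\rangle}

\title[Signs and dimension counts in sparse implicitization]{Signs and
dimension counts in the implicitization of rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dickenstein, Herrero and Mourrain,
which extends a theorem of Sturmfels, Tevelev and Yu, on the
tropicalization of a variety parametrized by generic rational functions with
prescribed supports. The proof starts from the definition by initial ideals and
uses no theorem of tropical geometry. One inclusion is a comparison of signs and
the other is a dimension count. Both are obtained from statements that hold for
all coefficients and in any characteristic. As a complement, we rederive the
formulas for the degree and for the order at the origin, and we remove the
tameness hypothesis from the latter.
\end{abstract}

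\maketitle

\section{Introduction}\label{sec:intro}

To \emph{implicitize} a rational map is to find the algebraic relations among
its coordinates. In the sparse version of this problem, the data are nonempty
finite sets $A_0,\dots,A_n\subset\ZZ^d$ and Laurent polynomials
\begin{equation}\label{eq:fi}
 f_i=\sum_{a\in A_i}c_{i,a}\,x^a,\qquad c_{i,a}\in\K^*,\quad i=0,\dots,n,
\end{equation}
over an algebraically closed field $\K$. They define a map
\begin{equation}\label{eq:f}
 \ff=\left(\frac{f_1}{f_0},\dots,\frac{f_n}{f_0}\right)\colon\
 T=(\K^*)^d\dashrightarrow(\K^*)^n,
\end{equation}
and we write $S$ for the closure of its image. For generic coefficients, the
tropical variety $\cT(S)$ is a union of cones that can be read off the supports.
This was shown for $f_0=1$ by Sturmfels, Tevelev and Yu
\cite[Theorem~2.1]{STY07}, and for any denominator by Dickenstein, Herrero and
Mourrain \cite[Theorem~2.5]{DHM}. We recall the statement in
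Theorem~\ref{thm:main}.

We know of three approaches to this result. The proof in \cite{STY07} builds a
normal crossing compactification from a smooth toric variety and Bertini's
theorem, and then applies the geometric tropicalization of Hacking, Keel and
Tevelev \cite{HKT09}. In \cite{ST08} (see also \cite[Section~2]{RST}), the graph
of the map is tropicalized as a generic complete intersection and then
projected. The most elementary proof is the one in \cite{DHM}. It rests on the
Fundamental Theorem of Tropical Geometry over generalized Puiseux series, on the
dimension theorem of Bieri and Groves \cite{BG84}, and on Hensel's lemma in
several variables. To apply Hensel's lemma, one must also know that generic face
systems have zeros at which the Jacobian matrix has full rank.

Our proof needs none of these tools, and it does not use Bernstein's theorem.
The starting point is that $w\notin\cT(S)$ exactly when $1$ is a linear
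combination of monomials in $\ff$ of positive $w$-weight. If there is no such
identity, Chevalley's theorem gives a valuation which has the same \emph{signs}
as $w$ on these monomials. We have no control over its value group, but we need
none, because membership in a rational cone is decided by signs. In the other
direction, we refute such an identity by \emph{evaluating it at one point} of a
degeneration. No equation has to be solved in series, so a count of dimensions
takes the place of transversality. Besides Chevalley's theorem, we quote only
the Nullstellensatz, the theorem on the dimension of fibers and
Fourier--Motzkin elimination.

Several ingredients have earlier sources. From \cite{DHM} we keep the way in
which a valuation selects a cone, and the idea of setting some of the $f_j$ equal
to powers of a parameter. Valuations of the function field have been used in this
subject since Bergman \cite{Berg71} and Bieri and Groves \cite{BG84}. That proper
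intersections lift for dimension reasons is the principle behind the work of
Osserman and Payne \cite[Theorem~1.4]{OP13}, of which we use only the easy
Noetherian form. The solvability criterion in Lemma~\ref{lem:generic} is known
\cite[Theorem~1.1]{Stu94}, \cite[Lemma~1]{HJS13}, as is its link with
independent transversals \cite[Lemma~1]{Yu16}; we include a proof. Our
contribution is to show that these elementary steps suffice.

Section~\ref{sec:trop} contains the complete proof of Theorem~\ref{thm:main}.
The other two sections are independent of it and treat the two numerical
results of \cite{DHM}. In Section~\ref{sec:degree} we shorten the proof of the
degree formula. In Section~\ref{sec:order} we deduce the formula for the order at
the origin, which turns out to hold without the assumption that the supports are
tame.

\section{The tropical variety of the closed image}\label{sec:trop}

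In this section the characteristic of $\K$ is arbitrary. We put
$[n]_0=\{0,\dots,n\}$. A property holds for \emph{generic} coefficients if it
holds on a nonempty Zariski open subset of the space $\K^N$ of all vectors
$c=(c_{i,a})$.

\subsection{Tropical varieties and relations}

The ideal $I_\ff\subset\K[y_1^{\pm1},\dots,y_n^{\pm1}]$ of $S$ consists of the
$h$ with $h(\ff)=0$ in $\K(x)$. For $w\in\RR^n$, the weight of $y^q$ is
$\<w,q\>$, and $\init_w(h)$ is the sum of the terms of $h$ of least weight. By
definition, $w\in\cT(S)$ if the ideal
$\init_w(I_\ff)=\<\init_w(h): 0\neq h\in I_\ff\>$ contains no monomial. Write
$\ff^q=\prod_{i=1}^n(f_i/f_0)^{q_i}$ and
\[
 \fa_w=\operatorname{span}_\K\{\ff^q : q\in\ZZ^n,\ \<w,q\>>0\}\subset\K(x).
\]

\begin{lemma}\label{lem:def}
We have $w\in\cT(S)$ if and only if $1\notin\fa_w$. In particular, $\cT(S)$ is
closed and stable under positive scaling.
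\end{lemma}

\begin{proof}
If $1=h(\ff)$ and all terms of $h$ have positive weight, then $1-h\in I_\ff$ has
initial form $1$. Conversely, if $\init_w(I_\ff)$ contains a monomial, then
$1=\sum_k\init_w(h_k)$ for some $h_k\in I_\ff$. Discard the summands of nonzero
weight. Then $\sum_kh_k=1-h$, where all terms of $h$ have positive weight, and
$1=h(\ff)$. Finally, such an $h$ also serves for every vector close to $w$ and for
every positive multiple of $w$.
\end{proof}

\subsection{The cones and the statement of Theorem~\ref{thm:main}}

For $\alpha\in\RR^d$, let $m_\alpha(A_i)$ be the minimum of $\<\alpha,\cdot\>$ on
$A_i$, and let $\face_\alpha(A_i)\subset A_i$ be the set where it is attained.
Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. To treat the denominator
like the other polynomials, we set
\[
 e_0=-(e_1+\dots+e_n),\qquad \psi(\alpha)=\sum_{i=0}^n m_\alpha(A_i)\,e_i .
\]
The following notions are those of \cite{DHM}.

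\begin{definition}
A collection $F=(F_0,\dots,F_n)$ is \emph{coherent} if there is
$\alpha\in\RR^d$ with $F_i=\face_\alpha(A_i)$ for all $i$. We then say that
$\alpha$ \emph{selects} $F$. It is \emph{adapted} to $J\subset[n]_0$ if
\[
 \dim\sum_{j\in J'}\conv(F_j)\ \ge\ |J'|\qquad\text{for all }J'\subset J.
\]
This forces $|J|\le d$. For any coherent $F$ and any $J\subset[n]_0$, we put
\[
 C_J^F=\Big\{\psi(\alpha)+\sum_{j\in J}u_je_j\ :\ \alpha=0\text{ or $\alpha$
 selects $F$},\ \ u_j\in\RR_{\ge0}\Big\}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~2.5]{DHM}}]\label{thm:main}
If $f_0,\dots,f_n$ have generic coefficients, then $\cT(S)$ is the union of the
cones $C_J^F$, over all $J\subset[n]_0$ with $|J|\le d$ and all coherent
collections $F$ adapted to $J$.
\end{theorem}

We prove it in \S\,\ref{ssec:proof}. The argument involves the face polynomials
and the sets on which exactly some of them vanish:
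\[
 f_i^F=\sum_{a\in F_i}c_{i,a}x^a,\qquad
 Z_J^F=\{b\in T : f_i^F(b)=0\iff i\in J\}.
\]

\subsection{Two auxiliary results}

We first state the textbook facts that we use, apart from the Nullstellensatz.

\begin{enumerate}
\item[(D)] \emph{Dimension of fibers} \cite[I.8]{Mum}. Let $\pi\colon W\to V$ be
a morphism of irreducible varieties and let $k=\dim W-\dim\overline{\pi(W)}$.
Every component of a nonempty fiber has dimension at least $k$. Over a dense open
subset of $\overline{\pi(W)}$, the fibers are nonempty of pure dimension $k$.
\item[(C)] \emph{Chevalley's theorem} \cite[Theorem~10.2]{Mat}. If $R$ is a
subring of a field and $\fa$ is a proper ideal of $R$, the field has a valuation
$v$, with values in some totally ordered abelian group, such that $v\ge0$ on $R$
and $v>0$ on $\fa$.
\item[(E)] \emph{Fourier--Motzkin elimination} \cite[\S12.2]{Sch}. Take a finite
system of homogeneous linear inequalities, strict or not, with integer
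coefficients, in unknowns $\xi$ and parameters $z$. There are finitely many
combinations of them, with nonnegative integer multipliers, which involve $z$
alone, and which hold at $z\in\RR^n$ if and only if the system has a real solution
$\xi$. (One cancels the unknowns in turn from pairs of inequalities. A combination
is strict if it uses a strict inequality.)
\end{enumerate}

The first lemma is Rado's theorem \cite{Rado} for vector spaces. We prove it by
the induction that Halmos and Vaughan \cite{HV} gave for the marriage theorem.

\begin{lemma}\label{lem:rado}
Let $(D_j)_{j\in J}$ be finitely many subsets of a vector space, any $k$ of which
together span a space of dimension at least $k$. Then one can pick linearly
independent vectors $p_j\in D_j$, $j\in J$.
\end{lemma}

\begin{proof}
This is clear for $|J|\le1$. Suppose that for some nonempty $J'\subsetneq J$ the
sets $D_j$, $j\in J'$, span a space $L$ of dimension exactly $|J'|$. Then we apply
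induction to these sets, and to the images modulo $L$ of the other sets. If there
is no such $J'$, we pick a nonzero vector in one set and apply induction to the
images of the other sets modulo this vector.
\end{proof}

The second lemma is the only place where genericity enters.

\begin{lemma}\label{lem:generic}
For generic coefficients, the following holds for all coherent $F$ and all
$J\subset[n]_0$.
\begin{enumerate}[label={(\roman*)}]
\item If $F$ is not adapted to $J$, the $f_j^F$ with $j\in J$ have no common zero
in $T$.
\item If $F$ is adapted to $J$, then $Z_J^F$ is nonempty of pure dimension
$d-|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many pairs $(F,J)$, so we may fix one. Let
\[
 W=\{(c,b)\in\K^N\times T : f_j^F(b)=0\text{ for all }j\in J\},
\]
and let $\pi\colon W\to\K^N$ be the projection. Solving each equation for one of
its coefficients shows that $W\cong\K^{N-|J|}\times T$. So $W$ is irreducible of
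dimension $N+d-|J|$.

(i) After shrinking $J$, we may assume that the differences $a-a'$, with
$a,a'\in F_j$ and $j\in J$, span a space of dimension $r<|J|$. The equations
$x^{a-a'}=1$ define a subgroup of $T$ of dimension $d-r$, which preserves each
fiber of $\pi$. Hence all nonempty fibers have dimension greater than $d-|J|$, and
by (D) the map $\pi$ is not dominant.

(ii) Lemma~\ref{lem:rado} gives $a_j,a_j'\in F_j$, for $j\in J$, with linearly
independent differences $a_j-a_j'$. Over a point $c$ at which
$f_j^F=x^{a_j}-x^{a_j'}$ for all $j\in J$, the fiber is a subgroup of $T$ of
dimension $d-|J|$. By (D), $\pi$ is dominant. The conditions $f_i^F(b)\ne0$ for
$i\notin J$ define an open subset of $W$, which is nonempty because the
coefficients of these $f_i$ are unconstrained. The restriction of $\pi$ to it is
still dominant and has fibers $Z_J^F$. We conclude by (D).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ssec:proof}

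The next two propositions hold for all coefficients $c_{i,a}\in\K^*$.

\begin{proposition}\label{prop:upper}
Every $w\in\cT(S)$ lies in a cone $C_J^F$ such that the $f_j^F$ with $j\in J$ have
a common zero in $T$.
\end{proposition}

\begin{proof}
The $\K$-span of the $\ff^q$ with $\<w,q\>\ge0$ is a subring of $\K(x)$, and
$\fa_w$ is a proper ideal of it by Lemma~\ref{lem:def}. Let $v$ be a valuation of
$\K(x)$ given by (C), with value group $\Gamma$. It vanishes on $\K^*$. Set
$z=v(\ff)\in\Gamma^n$. Looking at $\ff^q$ and $\ff^{-q}$, we see that
\begin{equation}\label{eq:signs}
 \<z,q\>\in\Gamma\ \text{ and }\ \<w,q\>\in\RR\ \text{ have the same sign, for
 every }q\in\ZZ^n .
\end{equation}
Put $\alpha=v(x)\in\Gamma^d$, let $F_i$ be the subset of $A_i$ on which
$\<\alpha,\cdot\>$ is least, and pick $a_i\in F_i$. Let
$u_i=v(f_i/x^{a_i})\ge0$ and $J=\{i: u_i>0\}$. Then
\begin{equation}\label{eq:system}
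\begin{gathered}
 \<\alpha,a-a_i\>=0\ \ (a\in F_i),\qquad
 \<\alpha,a-a_i\>>0\ \ (a\in A_i\setminus F_i),\qquad u_j\ge0\ \ (j\in J),\\
 z=\sum_{i=0}^n\<\alpha,a_i\>\,e_i+\sum_{j\in J}u_je_j .
\end{gathered}
\end{equation}
Regard \eqref{eq:system} as a system in the unknowns $\alpha$ and $u_j$, counting
an equation as two inequalities, and eliminate them by (E). The resulting
inequalities hold for $z=v(\ff)$, since nonnegative integer combinations are valid
in any ordered group. By \eqref{eq:signs} they also hold for $w$. So
\eqref{eq:system} has a real solution when $z$ is replaced by $w$. This says that
$F$ is coherent and that $w\in C_J^F$.

For $j\in J$, the polynomial $g_j=f_j^F/x^{a_j}$ differs from $f_j/x^{a_j}$ by
terms of positive value, so $v(g_j)>0$. Its exponents lie in the lattice
$M=\{p\in\ZZ^d: v(x^p)=0\}$. If the $g_j$ had no common zero in $T$, the
Nullstellensatz would give Laurent polynomials $h_j$ with
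$1=\sum_{j\in J}h_jg_j$. This identity survives if we delete from the $h_j$ all
terms with exponent outside $M$. But then $v(h_j)\ge0$, and we get $v(1)>0$, which
is absurd.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $F$ be coherent. If $Z_J^F$ has dimension $d-|J|$ at one of its points $b$,
then $C_J^F\subset\cT(S)$.
\end{proposition}

\begin{proof}
Consider the vectors $w=\psi(\alpha)+\sum_{j\in J}u_je_j$, where $\alpha\in\ZZ^d$
selects $F$ and the $u_j$ are positive integers. Their positive multiples are
dense in $C_J^F$. So by Lemma~\ref{lem:def} it is enough to show that
$1\notin\fa_w$ for such a $w$.

Write $t^\alpha x=(t^{\alpha_1}x_1,\dots,t^{\alpha_d}x_d)$. The functions
\[
 G_i(t,x)=t^{-m_\alpha(A_i)}f_i(t^\alpha x)
\]
are regular on $\K\times T$, and $G_i(0,x)=f_i^F(x)$. Let $Y$ be an irreducible
component through $(0,b)$ of the subset of $\K\times T$ defined by
\[
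 G_j(t,x)=t^{u_j},\qquad j\in J.
\]
By (D), $\dim Y\ge d+1-|J|$. Near $(0,b)$, the set $Y\cap\{t=0\}$ is contained in
$\{0\}\times Z_J^F$, which has smaller dimension. Hence $t$ does not vanish
identically on $Y$.

On $Y\cap\{t\neq0\}$, the function $f_i(t^\alpha x)$ equals
$t^{m_\alpha(A_i)+u_i}$ if $i\in J$. It equals $t^{m_\alpha(A_i)}G_i$ if
$i\notin J$, and in that case $G_i(0,b)\ne0$. Therefore, in the function field of
$Y$,
\[
 \ff^q(t^\alpha x)=t^{\<w,q\>}\cdot\big(\text{a function regular at }(0,b)\big)
 \qquad\text{for all }q\in\ZZ^n .
\]
So the substitution $x\mapsto t^\alpha x$ turns every element of $\fa_w$ into a
function on $Y$ that vanishes at $(0,b)$. The constant $1$ is not such a function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take coefficients as in Lemma~\ref{lem:generic}. By Proposition~\ref{prop:upper}
and item~(i), each point of $\cT(S)$ lies in a cone $C_J^F$ with $F$ adapted to
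$J$. By item~(ii) and Proposition~\ref{prop:lower}, each such cone lies in
$\cT(S)$.
\end{proof}

\subsection{An example}

The proof shows that the conclusion of Theorem~\ref{thm:main} holds for every
choice of coefficients satisfying (i) and (ii) of Lemma~\ref{lem:generic}. These
conditions allow multiple zeros.

\begin{example}
Over $\mathbb C$, take $f_0=x+1$, $f_1=(x-1)^2$ and $f_2=x$. For $\alpha\ne0$ all
face polynomials are monomials, and we get the rays spanned by $\psi(1)=(0,1)$
and $\psi(-1)=(-1,0)$. For $\alpha=0$ we have $Z^F_{\{0\}}=\{-1\}$ and
$Z^F_{\{1\}}=\{1\}$, which give the rays spanned by $e_0=(-1,-1)$ and $e_1=(1,0)$.
The last ray comes from a double root, where the Jacobian vanishes. No two of the
$f_i$ have a common zero, so these four rays make up $\cT(S)$. They are indeed the
inner normals to the Newton polygon of the implicit equation
$y_1(1-y_2)-(2y_2-1)^2$.
\end{example}

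\section{The degree of the closed image}\label{sec:degree}

From now on $\K$ has characteristic zero and $n\ge d$. We use Bernstein's theorem
\cite{Ber75}: $k$ Laurent polynomials in $k$ variables, with supports contained in
$B_1,\dots,B_k$, have at most $\MV(B_1,\dots,B_k)$ isolated common zeros in
$(\K^*)^k$, and exactly that many common zeros if their coefficients are generic.
Here $\MV$ is the mixed volume of the convex hulls, and $\vol(B)=\MV(B,\dots,B)$ is
the normalized volume.

For $A\subset\ZZ^d$, let $A^r\subset\ZZ^{d+r}$ be the union of $A\times\{0\}$ and
the last $r$ standard basis vectors. For $I\subset[n]_0$ with $|I|=d$, let $d_I$ be
the mixed volume of the $d$ sets $A_i\cup\bigcup_{j\notin I}A_j$, $i\in I$.

Let $\phi=(f_0:\dots:f_n)$ be the map to $\PP^n$ defined on the open subset of $T$
where some $f_i$ is nonzero, and let $X$ be the closure of its image. We denote by
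$\nu(f_0,\dots,f_n)$ the cardinality of $\phi^{-1}(\Lambda)$, for a generic linear
subspace $\Lambda\subset\PP^n$ of codimension $d$. Such a subspace avoids any given
subvariety of dimension less than $d$. So this number is $\deg(S)\cdot\deg(\ff)$
when $\ff$ is generically finite, and $0$ otherwise.

\begin{theorem}[{\cite[Theorem~3.3]{DHM}}]\label{thm:degree}
With $r=n+1-d$, we have
\[
 \nu(f_0,\dots,f_n)\le\MV(A_0^r,\dots,A_n^r)\le\min_{|I|=d}d_I\le
 \max_{|I|=d}d_I\le\vol\Big(\bigcup_{j=0}^nA_j\Big).
\]
For generic coefficients, the first inequality is an equality.
\end{theorem}

\begin{proof}
We add $r$ variables as in \cite{DHM}, but we do it symmetrically. Write $\Lambda$
as the span of the columns of a generic $(n+1)\times r$ matrix $(\mu_{ik})$. Then
$x\in\phi^{-1}(\Lambda)$ if and only if
\begin{equation}\label{eq:span}
 f_i(x)=\mu_{i1}s_1+\dots+\mu_{ir}s_r\qquad(i\in[n]_0)
\end{equation}
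for some $s\ne0$, which is then unique. No $s_k$ vanishes, because any $r-1$ columns
span a generic subspace of codimension $d+1$, which misses $X$. Thus $\nu$ counts
the solutions of \eqref{eq:span} in $(\K^*)^{d+r}$. These equations have supports
$A_i^r$ and share no coefficient, so Bernstein's theorem gives the first inequality
and its generic sharpness.

A generic $\Lambda$ is also given by equations
$y_i=\sum_{j\notin I}\lambda_{ij}y_j$, $i\in I$. The points of
$\phi^{-1}(\Lambda)$ are then isolated solutions of
$f_i=\sum_{j\notin I}\lambda_{ij}f_j$, $i\in I$, whence $\nu\le d_I$. For generic
coefficients this is the second inequality. The last one follows from the
monotonicity of mixed volumes.
\end{proof}

\section{The order of a hypersurface at the origin}\label{sec:order}

Let $d=n-1$ and let $\ff$ be generically finite. Then $S$ is defined by an
irreducible polynomial $H$, and $\ord_0(S)$ is the least degree of a term of $H$.
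The second assertion below is proved in \cite[Theorem~4.2]{DHM} for the families of
supports that are called tame there. Projection from the origin gives it for all
supports.

\begin{theorem}\label{thm:order}
For all coefficients such that $\ff$ is generically finite,
\[
 \ord_0(S)\cdot\deg(\ff)=\nu(f_0,\dots,f_n)-\nu(f_1,\dots,f_n).
\]
For generic coefficients, this number equals
\[
 \MV(A_0^2,\dots,A_n^2)-\MV(A_1^1,\dots,A_n^1)\ \ge\
 \MV(A_0^2,\dots,A_n^2)-\min_{1\le j\le n}
 \MV\big((A_i\cup A_j)_{1\le i\le n,\ i\ne j}\big).
\]
\end{theorem}

\begin{proof}
Let $\rho\colon S\to\PP^{n-1}$ be the projection from the origin. We assign degree
$0$ to a map that is not dominant. In the torus coordinates given by
$y=s\,(1,p_2,\dots,p_n)$, the map $\rho$ forgets $s$. Moreover, $H$ becomes an
irreducible Laurent polynomial whose lowest and highest powers of $s$ are
$\ord_0(S)$ and $\deg(S)$. Hence $\deg(\rho)=\deg(S)-\ord_0(S)$. Since
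$\rho\circ\ff=(f_1:\dots:f_n)$ and $n-1=d$, we obtain
\[
 \nu(f_1,\dots,f_n)=\deg(\rho\circ\ff)=\big(\deg(S)-\ord_0(S)\big)\deg(\ff),
\]
which is the first assertion. The second follows by applying
Theorem~\ref{thm:degree} to $f_0,\dots,f_n$, where $r=2$, and to $f_1,\dots,f_n$,
where $r=1$.
\end{proof}

\end{document}
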